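\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\CC{{\mathbb C}}
\newcommand\FF{{\mathbb F}}
\newcommand\GG{{\mathbf G}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Packing Abelian Subgroups in Arbitrary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated virtually abelian subgroup of any countable group has bounded packing.
Hence the cyclic subgroup without bounded packing requested by Hruska and Wise does not exist, and abelian
subgroups of CAT(0) groups have bounded packing, which answers a question of Wise and Woodhouse. In the other
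direction, a finitely generated solvable or linear group that is not virtually abelian always embeds in a finitely
generated group in which it fails to have bounded packing.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup $H$ of a countable group $G$ has bounded packing if, for each $D$, only boundedly many left cosets of $H$
can be pairwise within distance $D$. Hruska and Wise \cite{hruska-wise} isolated this property as the reason why
quasiconvex subgroups of hyperbolic groups have finite width \cite{GMRS} and why Sageev's dual cube complexes are
finite dimensional \cite{sageev}. It holds for many relatively quasiconvex subgroups \cite{hruska-wise},
for hierarchically quasiconvex subgroups \cite{HHP} and for separable subgroups \cite{yang}.
Sardar \cite{sardar} proved it for polycyclic subgroups of solvable groups, and he also found a finitely generated
solvable group with a finitely generated metabelian subgroup for which it fails.
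Each of the positive results draws on the geometry, the finite quotients or the normal structure of $G$.
How small can a subgroup without bounded packing be when $G$ is unrestricted? Hruska and Wise posed the following.

\smallskip
{\bf Problem} (Problem 2.24 of \cite{hruska-wise}): {\em Find a finitely generated group with a cyclic subgroup
that does not have bounded packing.}
\smallskip

Wise and Woodhouse \cite{wise-wood} used their cubical flat torus theorem to prove bounded packing for abelian
subgroups of cocompactly cubulated groups. In Problem 1.1 of \cite{wise-wood} they repeat the problem above, and ask whether
abelian subgroups have bounded packing in all CAT(0) groups and in all a-T-menable groups. Sardar \cite{sardar2} settled
the case of a cyclic subgroup generated by a rank one element of a CAT(0) group.
We show that no hypothesis on the ambient group is needed.

\smallskip
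{\bf Theorem \ref{main-thm}} {\em Every finitely generated virtually abelian subgroup of a countable group has bounded packing.}
\smallskip

So the requested cyclic subgroup does not exist, and the CAT(0) question has a positive answer. The a-T-menable question
has a positive answer for finitely generated abelian subgroups; without finite generation the example in Section 5 of
\cite{sardar} already gives a negative one. The proof yields explicit bounds (Theorem \ref{bound-thm}).

Our second theorem shows that `virtually abelian' is the exact dividing line for solvable groups and, by the Tits
alternative \cite{tits}, for linear groups.

\smallskip
{\bf Theorem \ref{converse-thm}} {\em Let $H$ be a finitely generated group that is virtually solvable or contains a nonabelian
free group. Then $H$ has bounded packing in every finitely generated group containing it if and only if $H$ is virtually abelian.}
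\smallskip

In particular, in Sardar's theorem on polycyclic subgroups the solvability of the ambient group cannot be omitted, even when
the subgroup is the integer Heisenberg group.

The model for Theorem \ref{main-thm} is the fact that a doubly transitive permutation group with abelian point stabilizers
is the affine group of a field; see K\'arolyi, Kov\'acs and P\'alfy \cite{KKP}. We extract a field from a single finite family
of pairwise close cosets. In Section 3 we attach a holonomy to triples of cosets and prove that it is constant on a suitable
family. In Section 4 we use this to build a commutative ring. Two classical devices enter there: the Eckmann--Hilton
interchange argument, and Baumslag's way of propagating commutation relations \cite{baumslag}. The cosets then give solutions of $x+y=1$
in a multiplicative group of bounded rank, and in Section 5 we count them, using the theorem of Beukers and Schlickewei \cite{BS} in
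characteristic zero. Section 6 proves Theorem \ref{converse-thm} by means of a nonpositively curved complex of groups.

\section{Bounded Packing and Cliques}

\begin{defn}(\cite{hruska-wise})
Let $G$ be a countable group and let $d$ be a left invariant metric on $G$ whose balls are finite. A subgroup $H$ has
bounded packing in $G$ if for each $D>0$ there is a finite upper bound on the size of a set of left cosets of $H$
any two of which are at distance at most $D$.
\end{defn}

Such a metric always exists, since a countable group embeds in a finitely generated one \cite{hnn}.

\begin{lemma}\label{basic}(Lemma 2.2 and Proposition 2.5 of \cite{hruska-wise}) Let $G$ be a countable group.
\begin{enumerate}
\item Bounded packing in $G$ does not depend on the choice of $d$.
\item If $H\leq H'\leq G$ and $[H':H]<\infty$, then $H$ has bounded packing in $G$ exactly when $H'$ does.
\end{enumerate}
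\end{lemma}

It is convenient to work with one double coset at a time.

\begin{defn}
Let $H\leq G$ and $g\in G\setminus H$. A $g$-clique of size $n$ is a sequence of cosets $x_1H,\dots,x_nH$ such that
$x_i^{-1}x_j\in HgH$ whenever $i<j$.
\end{defn}

The members of a $g$-clique are distinct because $g\notin H$.

\begin{lemma}\label{ramsey}
A subgroup $H$ of a countable group $G$ has bounded packing if and only if, for each $g\in G\setminus H$, the
sizes of the $g$-cliques are bounded.
\end{lemma}

$Proof:$ If $x^{-1}y=hgh'$ with $h,h'\in H$, then $xh\in xH$ and $xhg\in yH$. So the members of a $g$-clique are pairwise
within distance $d(1,g)$. This gives one implication.

For the other, fix $D$ and let $S$ be the finite set of $s\in G\setminus H$ with $d(1,s)\leq D+1$. Given distinct cosets
$x_1H,\dots,x_nH$ that are pairwise within distance $D$, color each pair $i<j$ by some $s\in S$ with $x_i^{-1}x_j\in HsH$.
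A set of indices all of whose pairs have color $s$ gives an $s$-clique, so Ramsey's theorem bounds $n$. $\Box$

\section{Holonomy of Cliques}

In this section $A$ is an abelian subgroup of a group $G$, and $g\in G\setminus A$. Make $G/A$ into a directed graph with
an edge $xA\rightarrow yA$ whenever $x^{-1}y\in AgA$. The group $G$ is transitive on vertices and on edges.
The stabilizer $G_v$ of a vertex $v$ is abelian. It is transitive on the edges leaving $v$ and also on the edges entering $v$.
We call $g$-cliques of sizes $3$ and $4$ {\em triangles} and {\em tetrahedra}.

\begin{lemma}\label{reduction}
If there is a triangle, then $L=A\cap gAg^{-1}$ is normal in $\langle A,g\rangle$.
\end{lemma}

$Proof:$ The edges leaving $v$ form one orbit of the abelian group $G_v$, so they all have the same stabilizer $L^+(v)$.
Likewise the edges entering $v$ have a common stabilizer $L^-(v)$. For a triangle $(u,v,v')$ we get
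$$L^-(v)=L^+(u)=L^-(v')=L^+(v).$$
By transitivity, $L^-=L^+$ at every vertex. Since $L$ is the stabilizer of the edge $A\rightarrow gA$, we have
$gLg^{-1}=L^+(gA)=L^-(gA)=L$. Also $A$ centralizes $L$. $\Box$

\smallskip
This lemma will allow us to divide by $L$. For the rest of this section, and in the next, we therefore assume that
\begin{equation}\label{free}
A\cap gAg^{-1}=1.
\end{equation}
Then $G$ acts freely on the edges, and each element of $AgA$ is uniquely of the form $agb$ with $a,b\in A$. Put $\chi(agb)=ab$.
The {\em holonomy} of a triangle is
$$\theta(xA,yA,zA)=\chi(x^{-1}y)\,\chi(y^{-1}z)\,\chi(x^{-1}z)^{-1}\in A.$$
We have $\chi(ahb)=a\chi(h)b$ for $a,b\in A$ and $h\in AgA$. So the holonomy does not depend on the representatives $x,y,z$, and it is
constant on $G$-orbits of triangles.

The {\em type} of a tetrahedron $(v_0,v_1,v_2,v_3)$ is the list $(T_0,T_1,T_2,T_3)$, where $T_i$ is the $G$-orbit of the triangle obtained by
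deleting $v_i$. The definition of $\theta$ gives
\begin{equation}\label{cocycle}
\theta(T_0)\theta(T_2)=\theta(T_1)\theta(T_3).
\end{equation}

\begin{lemma}\label{flip}
Suppose there is a tetrahedron of type $(T_0,T_1,T_2,T_3)$. Then there are tetrahedra of types
\begin{enumerate}
\item $(S,T_3,T_2,T_1)$, for some $S$ with $\theta(S)=\theta(T_0)$;
\item $(T_2,T_1,T_0,S')$, for some $S'$ with $\theta(S')=\theta(T_3)$;
\item $(T_2,T_3,S,U)$, for some $U$ with $\theta(U)=\theta(T_1)$.
\end{enumerate}
\end{lemma}

$Proof:$ Let $(v_0,v_1,v_2,v_3)$ be the given tetrahedron.

(1) Choose $\alpha,\beta\in G_{v_0}$ with $\alpha v_1=v_2$ and $\beta v_2=v_3$, and put $v=\beta v_1$. Since $\alpha$ and $\beta$
commute, $\alpha v=v_3$. Hence
$$(v_0,v_1,v)=\alpha^{-1}(v_0,v_2,v_3)\in T_1,\qquad (v_0,v,v_3)=\beta(v_0,v_1,v_2)\in T_3.$$
In particular $v_0\rightarrow v$ and $v_1\rightarrow v\rightarrow v_3$ are edges. So $(v_0,v_1,v,v_3)$ is a tetrahedron, and its type has the
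form $(S,T_3,T_2,T_1)$. Equation (\ref{cocycle}) for the two tetrahedra gives $\theta(S)=\theta(T_0)$.

(2) Choose $\alpha,\beta\in G_{v_3}$ with $\alpha v_0=v_1$ and $\beta v_1=v_2$, and put $v=\beta v_0$. Then $\alpha v=v_2$, so
$$(v_0,v,v_3)=\alpha^{-1}(v_1,v_2,v_3)\in T_0,\qquad (v,v_2,v_3)=\beta(v_0,v_1,v_3)\in T_2.$$
Thus $(v_0,v,v_2,v_3)$ is a tetrahedron of type $(T_2,T_1,T_0,S')$, and equation (\ref{cocycle}) gives $\theta(S')=\theta(T_3)$.

(3) Apply the second construction to the result of the first. $\Box$

\begin{lemma}\label{depends}
For a tetrahedron of type $(T_0,T_1,T_2,T_3)$, the holonomy $\theta(T_1)$ is determined by $T_0$.
\end{lemma}

$Proof:$ Let $(v_0,v_1,v_2,v_3)$ be the tetrahedron. By equation (\ref{free}) there is a unique $\gamma\in G_{v_1}$ with $\gamma v_2=v_3$.

{\bf Claim:} $(\gamma v_0,v_0,v_1)$ is a triangle with holonomy $\theta(T_1)$.

{\em Proof of the claim:} Take a tetrahedron of type $(T_2,T_3,S,U)$ from Lemma \ref{flip}(3). Since $T_2$ is the orbit of
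$(v_0,v_1,v_3)$, we may translate this tetrahedron to the form $(u,v_0,v_1,v_3)$. Its face $(u,v_1,v_3)$ lies in $T_3$, so it is
the image of $(v_0,v_1,v_2)$ under an element of $G$. That element fixes $v_1$ and sends $v_2$ to $v_3$, so it is $\gamma$. Hence $u=\gamma v_0$ and
$(\gamma v_0,v_0,v_1)\in U$. This proves the claim.

Any other tetrahedron with the same $T_0$ can be translated to the form $(v_0',v_1,v_2,v_3)$, and it then gives the same
element $\gamma$. Choose $\alpha\in G_{v_1}$ with $\alpha v_0=v_0'$. As $\alpha$ commutes with $\gamma$, it carries
$(\gamma v_0,v_0,v_1)$ to $(\gamma v_0',v_0',v_1)$. These triangles therefore have the same holonomy, and the claim finishes the proof. $\Box$

\begin{prop}\label{constant}
Suppose that $A\cap gAg^{-1}=1$, and let $v_1,\dots,v_n$ be a $g$-clique with $n\geq5$. Then there are representatives
$x_i\in v_i$, an element $w\in gA$ and elements $m_{ij}\in A$ such that
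$$x_i^{-1}x_j=m_{ij}\,w\,m_{ij}^{-1}\qquad\text{for all } i<j.$$
\end{prop}

$Proof:$ Consider any tetrahedron, of type $(T_0,T_1,T_2,T_3)$. The types in parts (2) and (3) of Lemma \ref{flip} have the same first
entry, so $\theta(T_1)=\theta(T_3)$ by Lemma \ref{depends}. Replacing $g$ by $g^{-1}$ preserves equation (\ref{free}), reverses all edges
and inverts all holonomies. The same conclusion for the reversed tetrahedron thus says that $\theta(T_0)=\theta(T_2)$.

Write $\theta_{ijk}=\theta(v_i,v_j,v_k)$. We have shown that $\theta_{ikl}=\theta_{ijk}$ and $\theta_{jkl}=\theta_{ijl}$ whenever
$i<j<k<l$. Consequently
$$\theta_{123}=\theta_{134}=\theta_{145}=\theta_{124}=\theta_{234}=\theta_{245}=\theta_{125}=\theta_{235}=\theta_{345}=\theta_{135}.$$
In the same way, the ten triangles on any five of the $v_i$ have equal holonomy. One can pass between any two triples of indices by changing one
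index at a time, so all the $\theta_{ijk}$ have a common value $\kappa$.

Fix $x_1\in v_1$, and for $j>1$ choose $x_j\in v_j$ with $\chi(x_1^{-1}x_j)=\kappa$. For $1<i<j$, the equation $\theta_{1ij}=\kappa$ then reads
$\chi(x_i^{-1}x_j)=\kappa$. So for all $i<j$ we have $x_i^{-1}x_j=agb$ for some $a,b\in A$ with $ab=\kappa$. This equals $a(g\kappa)a^{-1}$, and we take
$w=g\kappa$. $\Box$

\section{From Cliques to Fields}

We keep the hypotheses and notation of Proposition \ref{constant}. Put $m_{ji}=m_{ij}$, and let $B\leq A$ be the subgroup generated
by all the ratios $m_{ij}/m_{ik}$. For $u\in A$ write
$$[u]=uwu^{-1}.$$
The map $u\mapsto[u]$ is injective: an element of $A$ that commutes with $w$ commutes with $g$, and so is trivial by equation (\ref{free}).

Call a triple $(a,b,c)$ in $A$ {\em additive} if $[a][b]=[c]$. In that case $[ua][ub]=[uc]$ for all $u\in A$, by conjugation.
The triple $(m_{ij},m_{jk},m_{ik})$ is additive whenever $i<j<k$.

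\begin{lemma}\label{commute}
The group $V$ generated by the elements $h_{ij}=x_i^{-1}x_j$ is abelian.
\end{lemma}

$Proof:$ If $(a,b,c)$ and $(a',b',c')$ are additive, we can expand $[cc']$ as $[ac'][bc']$ or as $[ca'][cb']$. Expanding once more gives
$$[aa'][ab'][ba'][bb']=[aa'][ba'][ab'][bb'].$$
So $[ab']$ commutes with $[ba']$. In particular, if $a=a'$ then $[b]$ commutes with $[b']$, and if $b=b'$ then $[a]$ commutes with $[a']$.

The triples $(m_{12},m_{2k},m_{1k})$, $k\geq3$, show that the elements $h_{2k}$ commute with each other. So the group $V'$ generated by the $h_{ij}$
with $2\leq i<j$ is abelian. The triples $(m_{13},m_{34},m_{14})$ and $(m_{23},m_{34},m_{24})$ show that $h_{23}$ commutes with $h_{13}$, and hence with
$h_{12}=h_{13}h_{23}^{-1}$. For $k\geq4$ the triple $(m_{3k},m_{23},m_{2k})$ is additive, because $V'$ is abelian. Comparing it with
$(m_{12},m_{23},m_{13})$ shows that $h_{12}$ commutes with $h_{3k}$. The elements $h_{23}$ and $h_{3k}$ generate $V'$, so $h_{12}$
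centralizes $V'$. Since $V=\langle h_{12},V'\rangle$, we are done. $\Box$

\smallskip
Let $Z$ be the set of $u\in A$ such that $[u]$ commutes with $w$. Then $[u]$ commutes with $[u']$ if and only if $u/u'\in Z$.
The next lemma is a form of the argument in \cite{baumslag}.

\begin{lemma}\label{step}
Let $\rho=m_{ij}/m_{ik}$, where $j,k\neq i$. If $u\in Z$ and $u\rho\in Z$, then $u\rho^2\in Z$.
\end{lemma}

$Proof:$ We may assume $j\neq k$. Put $a=m_{ij}$, $b=m_{ik}$ and $c=m_{jk}$. Some ordering of $a,b,c$ is additive. So for every $v\in A$, each of
$[va],[vb],[vc]$ lies in the group generated by the other two.

Take $v=u\rho\in Z$. The element $[vb]$ commutes with $[b]$, and it commutes with $[a]$ because $vb/a=u$. Hence it commutes with $[c]$.
Since $[vc]$ also commutes with $[c]$, so does $[va]$. Finally $[va]$ commutes with $[a]$ as well as $[c]$, and therefore with $[b]$.
This says that $va/b=u\rho^2\in Z$. $\Box$

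\begin{lemma}\label{squares}
The subgroup $B^2=\{b^2:b\in B\}$ is contained in $Z$.
\end{lemma}

$Proof:$ Let $Y$ be the set of $u\in A$ such that $uVu^{-1}$ centralizes $V$. By Lemma \ref{commute}, $1\in Y$.
Fix $i$ and write $y_l=m_{il}$; all indices below are different from $i$. The elements $[y_l]=(x_i^{-1}x_l)^{\pm1}$ generate $V$, so
$$u\in Y\quad\Longleftrightarrow\quad u\,y_l/y_{l'}\in Z\ \text{ for all } l,l'.$$
In particular $Y\subset Z$.

Let $u\in Y$ and fix $j,k$. Applying Lemma \ref{step} to $uy_l/y_{l'}$ and $uy_j/y_{l'}$ gives
$$\frac{u\,y_j^2}{y_l\,y_{l'}}\in Z\quad\text{for all } l,l'.$$
Applying it again, to $uy_j^2/(y_ly_{l'})$ and $uy_j^2/(y_ky_{l'})$, gives
$$u\,\frac{y_j^2}{y_k^2}\cdot\frac{y_l}{y_{l'}}\in Z\quad\text{for all } l,l'.$$
Thus $u(m_{ij}/m_{ik})^2\in Y$. This holds for all choices of $i,j,k$, and the elements $(m_{ij}/m_{ik})^2$ form a symmetric generating
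set of $B^2$. Hence $B^2\subset Y$. $\Box$

\smallskip
By the {\em rank} of an abelian group we mean its torsion-free rank.

\begin{prop}\label{field}
Suppose that $A$ is finitely generated of rank at most $r$, and that $B$ is infinite. Then there are a field $K$ and elements
$z_{ij}=z_{ji}\in K^{\times}$, for distinct $i,j\in\{1,\dots,n\}$, with the following properties.
\begin{enumerate}
\item[(a)] The $z_{ij}$ generate a multiplicative group of rank at most $r$.
\item[(b)] For any distinct $i,j,k$ we have $\pm z_{ij}\pm z_{jk}\pm z_{ik}=0$ for some choice of signs.
\item[(c)] If $K$ has characteristic $p>0$, then some ratio $z_{ij}/z_{ik}$ is transcendental over $\FF_p$.
\end{enumerate}
\end{prop}

$Proof:$ By Lemma \ref{squares} the elements $[u]$, $u\in B^2$, generate an abelian group $M$. It is infinite, because $B^2$ is infinite and $u\mapsto[u]$ is
injective. Under conjugation $M$ is a cyclic $\ZZ[B^2]$-module with generator $w$. So $R=\ZZ[B^2]/\mathrm{Ann}(w)$ is an infinite, finitely generated,
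commutative ring. Being Noetherian, $R$ has a finite filtration with quotients of the form $R/\mathfrak p$, with $\mathfrak p$ prime.
Hence $R/\mathfrak p$ is infinite for some prime ideal $\mathfrak p$.

Let $K$ be an algebraic closure of the fraction field of $R/\mathfrak p$. Since $K^\times$ is divisible, the natural homomorphism
$B^2\rightarrow K^\times$ extends to a homomorphism $\psi:A\rightarrow K^\times$. Put $z_{ij}=\psi(m_{ij})$. Then (a) is clear.
The finitely many elements $(z_{ij}/z_{ik})^2$ generate the infinite ring $R/\mathfrak p$, which gives (c).

To prove (b), let $i<j<k$ and put $\rho=m_{ij}/m_{jk}$ and $\sigma=m_{ik}/m_{jk}$. Then $[\sigma]=[\rho][1]$. We have $1,\rho\in Z$ by Lemma \ref{commute},
so all positive powers of $\rho$ lie in $Z$ by Lemma \ref{step}. Hence the elements $[\rho^l]$, $l\in\ZZ$, generate an abelian group $N$.
Conjugation by $\sigma$ sends $[\rho^l]$ to $[\rho^{l+1}][\rho^l]$, so it restricts to the endomorphism $\rho+1$ of $N$. Therefore $w\in N$ is annihilated by
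\begin{align*}
f&=(\sigma-\rho-1)(\sigma-\rho+1)(\sigma+\rho-1)(\sigma+\rho+1)\\
&=(\sigma^2-\rho^2-1)^2-4\rho^2.
\end{align*}
The second expression shows that $f\in\ZZ[B^2]$. The element $f\cdot w$ is the same product of conjugates of $w$ whether it is computed in $N$ or in $M$. So
$f$ vanishes in $R$. It follows that $\psi(\sigma)\pm\psi(\rho)\pm1=0$ for some signs, and multiplying by $z_{jk}$ gives (b). $\Box$

\section{Bounded Packing of Abelian Subgroups}

It remains to bound the size of the configurations in Proposition \ref{field}. We use the following theorem of Beukers and Schlickewei.

\begin{theorem}\label{unit}(Theorem 1.1 of \cite{BS})
In a finitely generated subgroup of $\CC^\times\times\CC^\times$ of rank $s$, the equation $x+y=1$ has at most $2^{8s+8}$ solutions $(x,y)$.
\end{theorem}

In positive characteristic the Frobenius map produces infinitely many solutions, so we argue directly. Packing balls for a height norm, as we do below, is a standard
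device in the study of unit equations; compare \cite{BS,KP}.

\begin{lemma}\label{count}
If elements $z_{ij}=z_{ji}\in K^\times$ satisfy conditions (a), (b) and (c) of Proposition \ref{field}, then $n\leq 2^{16r+10}$.
\end{lemma}

$Proof:$ We may assume that the $z_{ij}$ generate the field $K$.

{\bf Characteristic $0$.} Embed $K$ in $\CC$, and let $\Gamma$ be the group generated by $-1$ and the $z_{ij}$. For each $k\geq3$, condition (b) gives a solution
$(\pm z_{1k}/z_{12},\pm z_{2k}/z_{12})$ of $x+y=1$ in $\Gamma\times\Gamma$. By Theorem \ref{unit}, the numbers $z_{1k}^2$, $k\geq 3$, take at most $2^{16r+8}$ values.

Suppose that $z_{1j}^2=z_{1k}^2=z_{1l}^2=z^2$ for three distinct indices $j,k,l$. Since $z_{jk},z_{kl},z_{jl}$ are nonzero, each of them equals $\pm2z$ by (b).
Then (b) gives $\pm2z\pm2z\pm2z=0$, which is impossible. Hence $n\leq 2+2\cdot2^{16r+8}\leq 2^{16r+10}$.

{\bf Characteristic $p$.} Extend a transcendental ratio $f_1=z_{ij}/z_{ik}$ to a transcendence basis $f_1,\dots,f_d$ of $K$ over $\FF_p$. Let $F$ be the algebraic
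closure of $\FF_p(f_2,\dots,f_d)$ in $K$. Then $K$ is a function field in one variable with constant field $F$. Give its divisors with real coefficients the norm
$\|\sum c_PP\|=\frac12\sum|c_P|\deg P$. For $f\in K^\times$, the number $\|\dv f\|$ is $0$ if $f\in F$, and is $[K:F(f)]$ otherwise (Theorem 1.4.11 of \cite{stich}).

For distinct $i,j,k$ put
$$\delta(i,j,k)=\|\dv z_{ij}-\dv z_{ik}\|.$$
By (b), the ratio of any two of $z_{ij},z_{jk},z_{ik}$ generates the same field over $F$. So $\delta$ is symmetric in its three arguments. For distinct $i,j,k,l$ the
triangle inequality gives
$$\delta(i,j,k)\leq\delta(i,j,l)+\delta(i,k,l).$$
The maximum $\Delta$ of $\delta$ is positive, because $f_1\notin F$. Renumber the indices so that $\delta(1,2,3)=\Delta$.

Let $j,k>3$ be distinct. Since $\Delta\leq\delta(1,2,j)+\delta(1,3,j)$, we have $\delta(j,1,b)\geq\Delta/2$ for some $b\in\{2,3\}$. Since
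$\delta(j,1,b)\leq\delta(j,1,k)+\delta(j,b,k)$, we then have $\delta(a,j,k)\geq\Delta/4$ for some $a\in\{1,2,3\}$.

Let $E$ be the real span of the divisors of the $z_{ij}$, so that $\dim E\leq r$, and give $E^3$ the maximum norm. The $n-3$ points
$$\bigl(\dv(z_{1j}/z_{12}),\ \dv(z_{2j}/z_{23}),\ \dv(z_{3j}/z_{31})\bigr),\qquad j>3,$$
have norm at most $\Delta$, and we have just seen that their mutual distances are at least $\Delta/4$. The open balls of radius $\Delta/8$ about them are disjoint and lie in a ball
of radius $9\Delta/8$. Comparing volumes gives $n\leq 3+9^{3r}\leq 2^{16r+10}$. $\Box$

\begin{theorem}\label{bound-thm}
Let $A$ be a finitely generated abelian subgroup of rank $r$ of a group $G$, and let $g\in G\setminus A$. Let $t$ be the order of the torsion subgroup of
$A/(A\cap gAg^{-1})$. Then every $g$-clique has size at most
$$\max\{\,t+1,\ 2^{16r+10}\,\}.$$
\end{theorem}

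$Proof:$ Consider a $g$-clique of size $n>2^{16r+10}$. After a translation its first member is $A$, and then all its members lie in $\langle A,g\rangle$.
By Lemma \ref{reduction} we may pass to the quotient $\langle A,g\rangle/(A\cap gAg^{-1})$, in which the image of the clique is a clique of the same size.
So we may assume that $A\cap gAg^{-1}=1$, that $A$ has rank at most $r$, and that its torsion subgroup has order $t$.

Now Proposition \ref{constant} applies. By Proposition \ref{field} and Lemma \ref{count}, the group $B$ must be finite. It contains the $n-1$ elements $m_{1j}/m_{12}$,
$2\leq j\leq n$, and these are distinct because the $x_j$ are distinct. Hence $n-1\leq t$. $\Box$

\begin{theorem}\label{main-thm}
Every finitely generated virtually abelian subgroup of a countable group has bounded packing.
\end{theorem}

$Proof:$ By Lemma \ref{basic}(2) we may assume that the subgroup is abelian. Now combine Theorem \ref{bound-thm} with Lemma \ref{ramsey}. $\Box$

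\begin{cor}
If $G$ acts properly and cocompactly by isometries on a CAT(0) space, then every abelian subgroup of $G$, and more generally every virtually solvable subgroup, has bounded packing in $G$.
\end{cor}

$Proof:$ Such subgroups are finitely generated and virtually abelian, by Theorem II.7.8 of \cite{BH}. $\Box$

\begin{cor}
Let $H$ be a finitely generated virtually abelian codimension-$1$ subgroup of a finitely generated group. Then the cube complex given by Sageev's construction for $H$ is finite dimensional.
\end{cor}

$Proof:$ By Corollary 3.1 of \cite{hruska-wise}, this holds for every finitely generated codimension-$1$ subgroup with bounded packing. $\Box$

\begin{cor}\label{bi-index}
If a finitely generated virtually abelian subgroup $H$ has only finitely many double cosets in a group $G$, then $H$ has finite index in $G$.
\end{cor}

$Proof:$ The group $G$ is countable, and all the cosets of $H$ are pairwise within a fixed distance. $\Box$

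\smallskip
Applied to $H\leq W\rtimes H$, the last corollary recovers Jabara's theorem \cite{jabara} that a group $W$ is finite if a finitely generated abelian group of automorphisms has finitely many orbits on it.
For solvable $G$, a related result on double cosets is due to Howie \cite{howie}.

\begin{rem}
\begin{enumerate}
\item The term $t+1$ in Theorem \ref{bound-thm} is sharp: the $q$ cosets of $\FF_q^\times$ in $\FF_q\rtimes\FF_q^\times$ form a clique.
\item Finite generation cannot be weakened to finite rank in Theorem \ref{main-thm}, as the following variant of the example in \cite{sardar} shows.
The group $\QQ$ maps onto $\overline{\FF}_p^{\,\times}$. In the resulting semidirect product $\overline{\FF}_p\rtimes\QQ$, the subgroup $\QQ$ has infinite index and only two double cosets.
\end{enumerate}
\end{rem}

\section{Examples without Bounded Packing}

The proof of Theorem \ref{main-thm} starts from the short relations that commutativity imposes in Lemma \ref{flip}. We now show that when short relations can be avoided,
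bounded packing fails in some larger group.

\subsection{A general construction}

\begin{defn}
A word in the letters $X_1,X_2,\dots$ is called short if it has the form
$$X_{l_1}^{-1}X_{l_2}X_{l_3}^{-1}X_{l_4}\cdots X_{l_{2k-1}}^{-1}X_{l_{2k}},\qquad 1\leq k\leq5,$$
where cyclically consecutive indices are distinct. An infinite sequence $p_1,p_2,\dots$ in a group is called sparse if no short word becomes trivial under the substitution $X_l\mapsto p_l$.
\end{defn}

We use complexes of groups over small categories without loops (scwols), with the conventions of Chapter III.$\mathcal C$ of \cite{BH}. We need the following case of the
developability theorem, Theorem III.$\mathcal C$.4.17 there.

\smallskip
{\em Consider a complex of groups over a connected two-dimensional scwol, metrized by Euclidean cells of finitely many shapes. Suppose that in each local development,
every embedded cycle in the link of the central vertex has length at least $2\pi$. Then the complex of groups arises from an action of its fundamental group on a CAT(0) complex.}

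\begin{prop}\label{construction}
If a countable group $H$ contains a sparse sequence, then $H$ embeds in a finitely generated group in which it does not have bounded packing.
\end{prop}

$Proof:$ Index the sparse sequence as $p_{ij}$, by the ordered pairs of distinct natural numbers.

Define a scwol with three vertices $q,e,v$ and the following arrows:
\begin{itemize}
\item one arrow $b_{ij}=b_{ji}:q\rightarrow e$ for each unordered pair of distinct natural numbers;
\item two arrows $a_-,a_+:e\rightarrow v$;
\item one arrow $c_i:q\rightarrow v$ for each $i\in\NN$.
\end{itemize}
For $i<j$ set $a_-b_{ij}=c_i$ and $a_+b_{ij}=c_j$. Geometrically, we have taken the cone with apex $q$ over the complete graph on $\NN$, and identified all the edges of
that graph with a single loop that has base point $v$ and midpoint $e$.

There is one $2$-simplex for each ordered pair $(i,j)$, namely the one with sides $c_i$ and $b_{ij}$. Make it a Euclidean triangle with angles $\pi/3$ at $q$, $\pi/2$ at $e$ and $\pi/6$ at $v$.
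Put the group $H$ at $v$ and the trivial group at $q$ and $e$. Give the $2$-simplex $(i,j)$ the twisting element $p_{ij}^{-1}$. The group at $q$ is trivial and no three arrows are composable,
so the compatibility conditions for a complex of groups hold.

{\bf Claim:} The local developments satisfy the link condition.

{\em Proof of the claim:} The link at $q$ is the barycentric subdivision of a complete graph, so its cycles have at least $6$ edges, each of length $\pi/3$. The link at $e$ is a complete
bipartite graph, so its cycles have at least $4$ edges, each of length $\pi/2$.

The link at $v$ in the local development is a bipartite graph with vertices $(h,c_i)$ and $(h,a_\pm)$, for $h\in H$. For each $h$ and each $(i,j)$ it has an edge, labelled $(i,j)$,
that joins $(h,c_i)$ to $(hp_{ij},a_-)$ if $i<j$ and to $(hp_{ij},a_+)$ if $i>j$. The edges at any one vertex have distinct labels. So an embedded cycle with $2k$ edges, read from a vertex
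$(h,a_\pm)$, gives a relation $p_{l_1}^{-1}p_{l_2}\cdots p_{l_{2k-1}}^{-1}p_{l_{2k}}=1$ in which cyclically consecutive labels are distinct. Sparseness forces $k\geq6$.
The cycle thus has at least $12$ edges, each of length $\pi/6$. This proves the claim.

The fundamental group $G$ of the complex of groups is countable, and by the claim it acts on a CAT(0) complex with the given quotient. The lifts of $v$ can be identified with $G/H$.
Fix a lift $\tilde q$ of $q$, and let $v_i$ be the endpoint of the lift of $c_i$ that starts at $\tilde q$. These lifts are distinct geodesics issuing from $\tilde q$, so the
$v_i$ are distinct. For $i<j$, the vertices $v_i$ and $v_j$ are the endpoints of the lifts of $a_-$ and $a_+$ that start at a common lift of $e$. Since $G$ is transitive on the lifts of $e$,
all the pairs $(v_i,v_j)$ with $i<j$ lie in one $G$-orbit. In other words, $v_1,v_2,\dots$ is an infinite $g$-clique for some $g\in G\setminus H$.

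Finally, embed $G$ in a finitely generated group \cite{hnn}. The clique persists, and Lemma \ref{ramsey} applies. $\Box$

\subsection{Solvable and linear groups}

\begin{lemma}\label{zariski}
Let $\GG$ be either the three-dimensional complex Heisenberg group or the group of affine maps $x\mapsto ax+b$ of an algebraically closed field $K$.
Then every Zariski dense subgroup of $\GG$ contains a sparse sequence.
\end{lemma}

$Proof:$ We first show that no short word is identically $1$ on $\GG$. Call a word {\em balanced} if each letter has exponent sum zero. The group $\GG$ has a homomorphism onto
$\CC^2$ or onto $K^\times$ that kills its center, and these abelian groups have infinite exponent. So a word whose values on $\GG$ are all central is balanced.

Next, a nonempty reduced balanced word whose exponents are alternately $+1$ and $-1$ involves at least three letters. Indeed, with at most two letters each letter would always occur with the same sign.
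In particular such a word has length at least $6$.

Suppose that a short word $W$ is identically $1$. It is balanced, so it involves at least three letters, each an even number of times. Its length is at most $10$, so some letter $X$
occurs exactly twice. A cyclic permutation of $W$ then has the form $XUX^{-1}U'$, where $U$ and $U'$ are nonempty, reduced, have alternating exponents and do not involve $X$.
The identity $XUX^{-1}=U'^{-1}$ shows that all values of $U$ and $U'$ are central. So both have length at least $6$, a contradiction.

Now we choose $p_1,p_2,\dots$ in the dense subgroup inductively, so that no short word becomes identically $1$ on $\GG$ when $X_1,\dots,X_m$ are replaced by $p_1,\dots,p_m$.
We have just checked the case $m=0$. Suppose that $p_1,\dots,p_m$ have been chosen. Up to renaming the letters $X_l$ with $l>m+1$, there are only finitely many short words. For each of them, the values of $X_{m+1}$
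that make it identically $1$ in the remaining letters form a Zariski closed subset of $\GG$, which is proper by the inductive hypothesis. Since $\GG$ is irreducible, the dense subgroup has
an element $p_{m+1}$ outside all these subsets. The resulting sequence is sparse. $\Box$

\begin{theorem}\label{converse-thm}
Let $H$ be a finitely generated group that is virtually solvable or contains a nonabelian free group. Then $H$ has bounded packing in every finitely generated group containing it
if and only if $H$ is virtually abelian.
\end{theorem}

$Proof:$ One direction is Theorem \ref{main-thm}. Suppose that $H$ is not virtually abelian. Any lift of a sparse sequence through a homomorphism is sparse. So by Proposition \ref{construction}
and Lemma \ref{zariski}, it suffices to find a subgroup of $H$ that maps onto a Zariski dense subgroup of one of the groups $\GG$.

The integer Heisenberg group is dense in the complex one, and it is a quotient of the free group of rank $2$. This settles the case where $H$ contains a nonabelian free group.

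If $H$ is virtually nilpotent, it has a torsion-free nonabelian nilpotent subgroup. In that subgroup choose a noncentral element $x$ of the second center, and an element $y$ that does not commute with $x$.
Their commutator is central and has infinite order, so $\langle x,y\rangle$ is the integer Heisenberg group.

In the remaining case $H$ is virtually solvable but not virtually nilpotent. By a theorem of Groves \cite{groves}, in the form proved by Breuillard (Theorem 1.6 and Sections 4 and 5 of \cite{breuillard}),
a finite index subgroup of $H$ has a homomorphism to the affine group of a field whose image is not virtually nilpotent. We may take the field to be algebraically closed.
The proper closed subgroups of the affine group have dimension at most $1$, so they are virtually abelian. The image is therefore Zariski dense. $\Box$

\begin{rem}
We do not know whether Theorem \ref{converse-thm} holds for all finitely generated groups $H$. Proposition \ref{construction} says nothing, for instance, about groups of exponent $5$, which contain no sparse sequence.
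\end{rem}

\end{document}
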